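\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator*{\slim}{s--lim}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\renewcommand{\i}{{\rm i}}
\renewcommand{\d}{{\rm d}}
\newcommand{\w}{{\rm w}}
\newcommand{\spp}{\sigma_{\rm pp}(H)}
\newcommand{\vH}{\mathcal H}
\newcommand{\vS}{\mathcal S}
\newcommand{\vF}{\mathcal F}
\newcommand{\vC}{\mathcal C}
\newcommand{\vD}{\mathcal D}
\newcommand{\vI}{\mathcal I}
\newcommand{\vN}{\mathcal N}
\newcommand{\vP}{\mathcal P}
\newcommand{\vX}{\mathcal X}
\newcommand{\inp}[1]{\langle #1\rangle}
\newcommand\Step[1]{\par\medskip\noindent\textit{#1}.\enspace}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{cond}[thm]{Condition}
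\numberwithin{equation}{section}

\title[The scattering matrix for Stark operators]{The scattering matrix for $1$-body Stark operators with long-range and unbounded potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We describe the scattering matrix of a one-body Stark Hamiltonian whose potential is, at infinity, a symbol of order $-\mu$, for every $\mu>-1/2$. This range includes long-range and unbounded potentials. It is optimal, since for $\mu=-1/2$ the asymptotic orthogonal momenta need not exist. Up to an operator with Schwartz kernel, the scattering matrix is the exponential of a pseudodifferential operator in a global anisotropic calculus. We compute the leading terms of the exponent, and we deduce that the scattering matrix is itself a pseudodifferential operator throughout the range. Ito and Skibsted treated $\mu>1/2$, locally in the momenta and to first order in the potential. Our proof rests on a normal form for the Hamiltonian.
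\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

The subject of this paper is the microlocal structure of the scattering matrix for a particle in a constant electric field. The time-dependent theory is classical, both for short-range potentials \cite{AH,He} and for long-range ones \cite{Zo,Gr,JY,Wh}. A stationary theory for short-range potentials was developed in \cite{AIIS1,AIIS2}. Less is known about the structure of the scattering matrix. Kvitsinsky and Kostrykin \cite{KK} computed the singularities of its kernel for the Coulomb potential in three dimensions. The most complete result known to us is that of Ito and Skibsted \cite{IS}. For short-range potentials they proved that the scattering matrix is a pseudodifferential operator (PsDO), and they found the principal symbol of its difference from the identity.

Without a field the corresponding short-range result is due to Isozaki and Kitada \cite{IK}. Yafaev \cite{Ya} obtained a PsDO with an oscillating symbol for decay exponents greater than $1/2$, and for slower decay Nakamura \cite{Na1} obtained a Fourier integral operator. We shall see that in the Stark case one has a PsDO in the entire range of exponents for which the asymptotic momenta exist.

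Let $d\geq2$ and $n=d-1$. We write $X=(x,y)\in\R\times\R^n$ for the position and $P=(\eta,\zeta)$ for the momentum. The free classical Hamiltonian is $h_0=P^2/2-x$, and its orbits of energy $\lambda$ are
\begin{equation}\label{orbit}
\gamma(t)=\bigl(\tfrac12(t^2+\zeta^2)-\lambda,\ y+t\zeta\bigr),\qquad (y,\zeta)\in\R^{2n}.
\end{equation}
On $\vH=L^2(\R^d)$ we consider $H_0=p^2/2-x$ and $H=H_0+q$, where $p=(p_x,p_y)=-\i\nabla$.

\begin{cond}\label{cond}
We have $q=q_1+q_2$ with real $q_1,q_2$. The function $q_2$ has compact support and $q_2(1-\Delta)^{-1}$ is compact. The function $q_1$ is smooth, and for some $\mu>-1/2$ with $\mu\notin\{1/2,0,-1/4\}$,
\begin{equation}\label{decay}
|\partial^\beta q_1(X)|\leq C_\beta\inp{X}^{-\mu-|\beta|}\quad\text{for all }\beta.
\end{equation}
We put $m=-2\mu<1$.
\end{cond}

The three omitted exponents would produce logarithms. No potential is excluded by omitting them, since $\mu$ can be lowered by an arbitrarily small amount. The potentials of \cite{IS} are those with $\mu=1/2+\delta$, $0<\delta\leq 1/2$.

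For $\mu<1/2$ a modifier is needed. With $q_1$ and its derivatives evaluated at $(t^2/2,0)$, let
\begin{gather*}
\theta_1(\eta)=1_{\{\mu<1/2\}}\int_0^\eta q_1\,\d t,\qquad
z(\eta)=1_{\{\mu<0\}}\int_0^\eta t\,\nabla_yq_1\,\d t,\\
\theta_2(\eta)=1_{\{\mu<-1/4\}}\int_0^\eta\bigl(q_1\partial_xq_1+z(t)\cdot\nabla_yq_1\bigr)\,\d t,
\end{gather*}
and $\Theta(P)=\theta_1(\eta)+z(\eta)\cdot\zeta+\theta_2(\eta)$. The \emph{wave operators} are
\[
W^\pm=\slim_{t\to\pm\infty}\e^{\i tH}\e^{-\i\Theta(p)}\e^{-\i tH_0}.
\]
For $\mu>1/2$ these are the ordinary ones. For $0<\mu<1/2$ they agree with those of \cite{Zo,Gr}, because $\theta_1(\eta+t)-\theta_1(t)\to0$ as $|t|\to\infty$. The Fourier--Airy transformation $\vF_0$, recalled in Section \ref{sec:calc}, decomposes $(W^+)^*W^-$ into the \emph{scattering matrices} $S(\lambda)$ on $\Sigma=L^2(\R^n_\zeta)$. These are defined for almost every $\lambda$, and the results below concern the strongly continuous representative.

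We use Weyl quantization. On $\Sigma$ the kernel of $b^\w$ is
\[
(2\pi)^{-n}\int\e^{-\i(\zeta-\zeta')\cdot y}\,b\bigl(y,\tfrac{\zeta+\zeta'}2\bigr)\,\d y.
\]
Let $\Lambda_0=(1+|y|^2+|\zeta|^4)^{1/4}$. We write $b\in\Gamma^k$ if
\[
|\partial_y^\alpha\partial_\zeta^\beta b|\leq C_{\alpha\beta}\Lambda_0^{k-2|\alpha|-|\beta|}\quad\text{on all of }\R^{2n}.
\]
We say that $b$ has \emph{local order} $k$ if $|\partial_y^\alpha\partial_\zeta^\beta b|\leq C_{\alpha\beta}\inp{y}^{k-|\alpha|}$ locally uniformly in $\zeta$. This is the notion of order used in \cite{IS}. Elements of $\Gamma^k$ have local order $k/2$. All such bounds are understood to be locally uniform in $\lambda$. With $\gamma$ from \eqref{orbit} we define
\begin{align*}
\Phi_1(\lambda,y,\zeta)&=\lim_{\tau\to\infty}\Bigl(\int_{-\tau}^\tau q_1(\gamma(t))\,\d t-2\theta_1(\tau)\Bigr),\\
\Phi_2(\lambda,y,\zeta)&=-\frac14\iint|t_1-t_2|\,\nabla q_1(\gamma(t_1))\cdot\nabla q_1(\gamma(t_2))\,\d t_1\d t_2\quad(\mu>0),\\
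\Phi_0(y)&=\Phi_1(0,y,0)=2\int_0^\infty\frac{q_1(x,y)-1_{\{\mu<1/2\}}\,q_1(x,0)}{\sqrt{2x}}\,\d x,
\end{align*}
and
\[
k_1=\max\{2m-1,m-5\},\qquad k_2=\max\{3m-3,m-5\}.
\]
Note that $k_2<0$ and $k_2\leq k_1<m+1$.

\begin{thm}\label{thm1}
Assume Condition \ref{cond}.
\begin{enumerate}
\item The set $\spp$ of eigenvalues is locally finite, and $H$ has no singular continuous spectrum. The operators $W^\pm$ exist and are isometries onto $\vH_{\rm ac}(H)$. On that space $\e^{\i tH}p_y\e^{-\i tH}\to W^\pm p_y(W^\pm)^*$ in the strong resolvent sense as $t\to\pm\infty$.
\item There is a real smooth function $a(\lambda,y,\zeta)$, depending only on $q_1$, with $\partial_\lambda^ja\in\Gamma^{m+1-2j}$ for all $j\geq 0$, such that $A(\lambda)=a(\lambda,\cdot)^\w$ is essentially self-adjoint on $\vS(\R^n)$ and
\begin{equation}\label{main}
S(\lambda)=\e^{-\i A(\lambda)}\bigl(I+K(\lambda)\bigr),\qquad\lambda\notin\spp.
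\end{equation}
The kernel of $K(\lambda)$ is a $C^\infty$ function of $\lambda\notin\spp$ with values in $\vS(\R^{2n})$.
\item We have $a-\Phi_1\in\Gamma^{k_1}$. If $\mu>0$, then $a-\Phi_1-\Phi_2\in\Gamma^{k_2}$.
\end{enumerate}
\end{thm}

The construction is recursive, and it yields $a$ modulo any $\Gamma^{-M}$ by finitely many differentiations and quadratures.

\begin{thm}\label{thm2}
Assume Condition \ref{cond} and let $\lambda\notin\spp$. Then $S(\lambda)=s^\w$, where $s$ has the following properties.
\begin{enumerate}
\item $s=\e^{-\i a}(1+b)$ with $b\in\Gamma^{k_2}$.
\item With $\varrho=\min\{1,\mu+1/2\}>0$ we have $|\partial_y^\alpha\partial_\zeta^\beta s|\leq C_{\alpha\beta}\inp{y}^{-\varrho|\alpha|}$ locally uniformly in $\zeta$. Thus $S(\lambda)$ is a PsDO of order $0$ and type $(\varrho,0)$, and its kernel is smooth off the diagonal.
\item If $\mu>-1/4$, then $\e^{\i\Phi_0}s-1$ has local order $-1/2-\min\{\mu,2\mu\}$.
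\end{enumerate}
\end{thm}

Let us compare with \cite{IS}. There unique continuation is also assumed, so that $\spp=\emptyset$ by \cite{AIIS1}, and the stationary scattering matrix is shown to equal the one above. Theorems 7.4 and 8.1 of \cite{IS} state that, for $\mu=1/2+\delta$, the symbol of $S(\lambda)$ is $1-\i\Phi_0$ up to local order $-2\delta$. Theorem \ref{thm2} contains this. It shows that the symbol is $\e^{-\i\Phi_0}$ up to local order $-1-\delta$, and that it is $\e^{-\i\Phi_1}$ up to local order $-3/2-2\delta$, the latter with bounds that are global in $\zeta$. We know of no earlier description of $S(\lambda)$ for $\mu\leq1/2$. For $\mu>0$ the completeness assertion in Theorem \ref{thm1} is not new, see \cite{He,Gr,JY,Wh}.

Neither the range of $\mu$ nor, for $0<\mu<2$, the order $k_1$ can be improved.

\begin{proposition}\label{sharp}
\begin{enumerate}
\item Let $q=q_1=\inp{X}^{-\mu}$ with $0<\mu<2$, $\mu\neq1/2$, and let $\lambda\leq0$, $\lambda\notin\spp$. For $\zeta=0$ and large $y$, both $|a-\Phi_1|$ and $|s-\e^{-\i\Phi_1}|$ are bounded below by a positive multiple of $\Lambda_0^{k_1}$.
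\item The potential $q=y_1\inp{X}^{-1/2}$ satisfies \eqref{decay} with $\mu=-1/2$. For this potential $H$ has purely absolutely continuous spectrum, and $\e^{\i tH}p_{y_1}\e^{-\i tH}$ does not converge in the strong resolvent sense to a self-adjoint operator as $t\to\infty$.
\end{enumerate}
\end{proposition}

Our method differs from that of \cite{IS}, where separate incoming and outgoing approximate eigenfunctions are combined with microlocal resolvent bounds. Near the energy shell we conjugate $H$ to $H_0$, up to a regularizing error, along \emph{entire} orbits. After that only the limiting absorption principle and its differentiated form are needed. Several ingredients are borrowed. The Fourier--Airy transformation goes back to \cite{AH,He}, and time-independent modifiers and the representation of $S(\lambda)$ come from \cite{IK,Ya}. The recursion is a version of the Magnus expansion \cite{Ma}, implemented by exponentials of PsDOs as in \cite{BGMR}. Normal forms at radial points are used in scattering theory in \cite{HMV}. An approximate logarithm of the scattering matrix appears in \cite{Na2} for Coulomb decay without a field.

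We write $\inp{X}=(1+X^2)^{1/2}$, $R(\lambda)=(H-\lambda)^{-1}$, $m_+=\max\{m,0\}$, and $\{b,c\}=\nabla_Pb\cdot\nabla_Xc-\nabla_Xb\cdot\nabla_Pc$. Inner products are linear in the second entry. We fix an even real $\chi\in C_{\rm c}^\infty((-2,2))$ equal to $1$ on $[-1,1]$, and a real smooth $\chi_+$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$.

\section{Symbol classes and the Fourier--Airy transformation}\label{sec:calc}

\subsection{Symbol classes}
On $\R^{2d}$ let
\[
\rho=(1+|X|^2+|P|^4)^{1/4},\qquad\Lambda=(1+|X|^2+|\zeta|^4)^{1/4},
\]
so that $\rho$ is comparable to $\Lambda+|\eta|$. For $\omega\in\{\rho,\Lambda,1\}$ put $g_\omega=\omega^{-4}\d X^2+\omega^{-2}\d P^2$. The functions $\rho$ and $\Lambda$ change by at most $C(|\Delta X|^{1/2}+|\Delta P|)$ under an increment $(\Delta X,\Delta P)$. Hence these metrics are slowly varying and temperate, with Planck functions $\omega^{-3}$. Powers of $\rho$ are admissible weights for all three, and powers of $\Lambda$ for the last two.

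Recall that $b\in S(w,g_\omega)$ means $|\partial_X^\alpha\partial_P^\beta b|\leq C_{\alpha\beta}\,w\,\omega^{-2|\alpha|-|\beta|}$. We use the Weyl calculus \cite[Sections 18.5--18.6]{Ho}. In particular, if $b\in S(w_1,g_\omega)$ and $c\in S(w_2,g_\omega)$, then the symbol $\vD_bc$ of $\i[b^\w,c^\w]$ satisfies
\begin{equation}\label{comm}
\vD_bc\in S(w_1w_2\omega^{-3},g_\omega),\qquad\vD_bc-\{b,c\}\in S(w_1w_2\omega^{-9},g_\omega).
\end{equation}
We set
\[
S^k=S(\rho^k,g_\rho),\qquad C^{k,l}=S\bigl(\Lambda^k(\Lambda/\rho)^l,g_\Lambda\bigr),\qquad C^{k,\infty}=\bigcap_lC^{k,l}.
\]
The class $C^{k,l}$ increases with $k$ and decreases with $l$, and $S^k\subset C^{k,-k}$.

Let $N=1+|X|^2+|p|^4$, and let $\vH^r$ be the scale of spaces with norms $\|N^{r/4}u\|$. These are the Sobolev spaces of the calculus, cf.\ \cite{BC}. Thus $b\in S(\rho^k,g_\omega)$ gives a bounded map $b^\w:\vH^r\to\vH^{r-k}$, the embedding $\vH^r\subset\vH$ is compact for $r>0$, and $\bigcap_r\vH^r=\vS$. An operator is \emph{regularizing} if it maps $\vH^{-r}$ to $\vH^r$ boundedly for all $r$. Equivalently its kernel, or its symbol, is a Schwartz function. We write $\equiv$ for equality modulo regularizing operators.

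\begin{lemma}\label{flow}
Let $\omega\in\{\rho,\Lambda\}$ and let $G\in S(\omega^2,g_\omega)$ be real. Then $G^\w$ is essentially self-adjoint on $\vS$, and $\e^{\i uG^\w}$ is a strongly continuous group on every $\vH^r$. For $b\in S(\rho^k,g_\omega)$ and $M\geq1$,
\begin{equation}\label{lie}
\e^{\i G^\w}b^\w\e^{-\i G^\w}=\sum_{j<M}\frac{(\vD_G^jb)^\w}{j!}+\int_0^1\frac{(1-u)^{M-1}}{(M-1)!}\,\e^{\i uG^\w}(\vD_G^Mb)^\w\e^{-\i uG^\w}\,\d u.
\end{equation}
The same holds on $\R^n$ for real $G\in\Gamma^2$.
\end{lemma}
\begin{proof}
By \eqref{comm}, $|\inp{v,[N^j,G^\w]v}|\leq C_j\inp{v,N^jv}$ for $j\geq1$, and $G^\w N^{-1}$ is bounded. Nelson's commutator theorem \cite[Theorem X.37]{RS} gives essential self-adjointness. The bounded operators $G_\epsilon=\chi(\epsilon N)G^\w\chi(\epsilon N)$ obey the same commutator bounds uniformly in $\epsilon$. Gronwall's inequality therefore bounds $\e^{\i uG_\epsilon}$ on $\vH^{2j}$ by $\e^{C|u|}$. Since $G_\epsilon\to G^\w$ on the core $\vS$, the groups converge strongly in $\vH$, and the bound passes to the limit. Duality and interpolation give boundedness and strong continuity on all $\vH^r$. Now \eqref{lie} is Taylor's formula on $\vS$.
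\end{proof}

\subsection{The Fourier--Airy transformation}
Let $\phi(P)=\eta^3/6+\eta\zeta^2/2$ and $V=\e^{\i\phi(p)}$. Then $VH_0V^*=-x$. For $u\in\vS$, the vector $\vF_0(\lambda)u\in\Sigma$ is the unitary Fourier transform in $y$ of $(Vu)(-\lambda,y)$. This is the normalization of \cite{IS}. If $K$ is regularizing, then $\vF_0(\lambda)K\vF_0(\lambda)^*$ has a Schwartz kernel, depending smoothly on $\lambda$.

The map $\kappa(X,P)=(x+P^2/2,\ y+\eta\zeta,\ P)$ is a polynomial diffeomorphism commuting with the dilations $(X,P)\mapsto(R^2X,RP)$. Composition with it therefore preserves each $S^k$.

\begin{lemma}\label{airy}
If $b\in S^k$, then $Vb^\w V^*=\tilde b^\w$ with $\tilde b-b\circ\kappa\in S^{k-6}$. In particular $V$ and $V^*$ are bounded on every $\vH^r$.
\end{lemma}
\begin{proof}
Since $\phi$ is a homogeneous cubic, $\phi(P+\xi/2)-\phi(P-\xi/2)=\xi\cdot\nabla\phi(P)+\phi(\xi)/4$. Inserting this in the momentum space kernel gives
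\[
\tilde b=(\e^{\i\phi(D_X)/4}b)\circ\kappa,\qquad D_X=-\i\nabla_X.
\]
Expand the exponential by Taylor's formula. The $j$th term lies in $S^{k-6j}$. The operators $\e^{\i u\phi(D_X)/4}$, $0\leq u\leq1$, are equicontinuous on $\vS(\R^{2d})$. So any given Schwartz seminorm of the remainder is finite once enough terms are taken. For the last assertion, apply the result to the symbol of $N^j$, also with $-\phi$ in place of $\phi$, and use duality and interpolation.
\end{proof}

Let $\chi_j=\chi\bigl(P^2/(j\inp{X})\bigr)\in S^0$ for $j=4,16$. On $\supp\chi_j$ the weights $\inp{X}$ and $\rho^2$ are comparable, so $q_1\chi_{16}\in S^m$. We define $H_1$, $Q$ and $Q_0$ by
\begin{equation}\label{Q}
H_1=H_0+(q_1\chi_{16})^\w,\qquad VH_1V^*=-x+Q^\w,\qquad Q_0=(q_1\chi_{16})\circ\kappa.
\end{equation}
Then $Q\in S^m$ is real and $Q-Q_0\in S^{m-6}$. We have $Q_0=q_1(x+P^2/2,y+\eta\zeta)$ in two regions. One is the set
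\[
\vX=\{|\eta|\geq2\Lambda\},
\]
where $x+P^2/2\geq P^2/4$. The other consists of the points with $x=-\lambda$ bounded and $(y,P)$ outside a compact set. There $Q_0=q_1(\gamma(\eta))$.

\section{Resolvent bounds}

This section also applies when $\mu=-1/2$. Since $|q_1|\leq C\inp{X}$, the operator $H_0+q_1$ is essentially self-adjoint on $C_{\rm c}^\infty$ \cite[Theorem X.38]{RS}. Its domain is $\{u\in\vH\cap H^2_{\rm loc}:(H_0+q_1)u\in\vH\}$. Hence $q_2$ is relatively compact, and $H$ is self-adjoint on the same domain.

Choose a real $\vartheta$ with $1-\vartheta\in C_{\rm c}^\infty(\R^d)$ and $\vartheta=0$ near $\supp q_2$. Let $L=\frac12(\vartheta p_x+p_x\vartheta)$.

\begin{lemma}\label{lap}
The set $\spp$ is locally finite and $H$ has no singular continuous spectrum. For $j\geq 0$ and $r\geq j+1$, the norm limits $\inp{L}^{-r}R(\lambda\pm\i0)\inp{L}^{-r}$ exist locally uniformly on $\R\setminus\spp$ and are $C^j$ there.
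\end{lemma}
\begin{proof}
By Mourre theory \cite{Mo,JMP}, in the version of \cite{Sa} which needs no spectral gap, the conclusions follow from two properties. The first is that $\e^{-\i uL}R(\i)\e^{\i uL}$ is norm smooth in $u$. The second is that for each bounded interval $\mathcal J$,
\[
1_{\mathcal J}(H)\,\i[H,L]\,1_{\mathcal J}(H)=1_{\mathcal J}(H)+\text{compact}.
\]

The group $\e^{\i uL}$ implements the flow of $\vartheta\partial_x$. This flow fixes $\supp q_2$ pointwise and, for $|u|\leq1$, is a translation outside a compact set. So $\e^{-\i uL}H\e^{\i uL}-H$ is the sum of a bounded function and a second order operator with smooth compactly supported coefficients. Both depend smoothly on $u$ in the supremum norm. Hence $\e^{\i uL}$ preserves the domain of $H$, and the first property follows. Moreover $\i[H,L]=1+v+\sum p_ic_{ij}p_j$, with $c_{ij}\in C_{\rm c}^\infty$ and with $v$ continuous and vanishing at infinity. The second property follows from Rellich's compactness theorem.
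\end{proof}

\section{Transport equations and a normal form}

In this section a prime denotes $\partial_\eta$. Since $\vD_G(-x)=-G'$, formula \eqref{lie} gives
\begin{equation}\label{conj}
\begin{gathered}
\e^{\i G^\w}(-x+B^\w)\e^{-\i G^\w}\equiv-x+\bigl(B-G'+\vN(G,B)\bigr)^\w,\\
\vN(G,B)\sim\sum_{j\geq1}\vD_G^j\Bigl(\frac B{j!}-\frac{G'}{(j+1)!}\Bigr),
\end{gathered}
\end{equation}
provided the terms of the series lie in $S(\rho^{-r_j},g_\omega)$ with $r_j\to\infty$. Asymptotic sums are formed in the usual way, with cutoffs $1-\chi(\rho/R_j)$.

\begin{lemma}\label{taylor}
Let $b\in S^k$ and $j\in\{0,1,2\}$. On the set $\{X=0,\ \zeta=0,\ |\eta|\geq2\}$ assume that $b=0$ if $j\geq1$, and that also $\nabla_\zeta b=0$ if $j=2$. Then $b\in C^{k,j-k}$.
\end{lemma}
\begin{proof}
With $\nu=2|\alpha|+|\beta|$ it suffices to prove
\[
|\partial_\eta^i\partial_X^\alpha\partial_\zeta^\beta b|\leq C\Lambda^{j-\nu}\rho^{k-j-i}.
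\]
This is clear if $\nu\geq j$. It is also clear outside $\vX$, where $\rho$ and $\Lambda$ are comparable. In $\vX$ we integrate along the segment from $0$ to $(X,\zeta)$ at fixed $\eta$. On this segment $\rho$ is comparable to $|\eta|$, and we have $|X|\leq\Lambda^2$, $|\zeta|\leq\Lambda$. This gives the bound first for $\nu=j-1$ and then for $\nu=j-2$.
\end{proof}

For $E\in C^{k,l}$ with $l>1$ we set
\[
\vI E=\int_\R E\,\d\eta,\qquad\vP_2E=\int_{-\infty}^\eta E\,\d\eta,\qquad\vP_1E=\vP_2E-\chi_+(\eta/\Lambda)\,\vI E.
\]
Note that $\vP_1E=-\int_\eta^\infty E\,\d\eta$ for $\eta\geq\Lambda$. From $\int_{|\eta|}^\infty(\Lambda+t)^{-l}\,\d t\leq C\rho^{1-l}$ we obtain
\begin{equation}\label{P}
\begin{gathered}
\vI E,\ \vP_2E\in C^{k+1,0},\qquad\vP_1E\in C^{k+1,l-1},\\
E-(\vP_1E)'=\partial_\eta\bigl(\chi_+(\eta/\Lambda)\bigr)\,\vI E\in C^{k,\infty}.
\end{gathered}
\end{equation}
In particular $\vI E$, restricted to $x=-\lambda$, satisfies $\partial_\lambda^j\vI E\in\Gamma^{k+1-2j}$.

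\begin{lemma}\label{iter}
Let either $1<l<\infty$ and $\vP=\vP_1$, or $l=\infty$ and $\vP=\vP_2$. For real $B\in C^{m,l}$ there is a real $E\in C^{m,l}$ with $E-B\in C^{2m-2,l}$ such that $G=\vP E$ satisfies
\[
\e^{\i G^\w}(-x+B^\w)\e^{-\i G^\w}\equiv-x+(E-G')^\w.
\]
\end{lemma}
\begin{proof}
Let $\vC_j=C^{m-j(2-m),\,l+j(l-1)}$. These classes decrease, and $\vC_j\subset S(\rho^{-r_j},g_\Lambda)$ with $r_j\to\infty$. If $E\in\vC_i$, then by \eqref{comm} and \eqref{P} we have $(\vP E)'\in\vC_i$, and $\vD_{\vP E}$ maps $\vC_j$ to $\vC_{i+j+1}$. So \eqref{conj} applies for real $E\in\vC_0$, and $\vN(\vP E,B)\in\vC_1$. Moreover, changing $E$ by an element of $\vC_i$ changes $\vN(\vP E,B)$ by an element of $\vC_{i+1}$.

Define $E^{(0)}=B$ and $E^{(i+1)}=B+\vN(\vP E^{(i)},B)$. Then $E^{(i+1)}-E^{(i)}\in\vC_{i+1}$. By asymptotic summation there is a real $E$ with $E-E^{(i)}\in\vC_{i+1}$ for all $i$. It satisfies $E-B-\vN(\vP E,B)\in\bigcap_i\vC_i=\vS(\R^{2d})$. Insert this in \eqref{conj}.
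\end{proof}

Let $G_0=(1-\chi(\eta/\Lambda))\Theta$. The functions $\theta_1$, $z$ and $\theta_2$ are symbols in $\eta$ of orders $m+1$, $m$ and $2m-1$, respectively. (Each is nonzero only when its order is positive.) Hence $G_0\in S^{m+1}$, and $G_0=\Theta$ on $\vX$.

\begin{proposition}\label{nf}
There exist $l>1$ and real symbols $G_1\in C^{m+1,l-1}$ and $G_2=\vP_2E_2$, with $E_2\in C^{m,\infty}$, such that $\tilde U=\e^{-\i G_0^\w}\e^{-\i G_1^\w}\e^{-\i G_2^\w}$ satisfies
\[
\tilde U^*(-x+Q^\w)\tilde U\equiv-x.
\]
The function $a=(\vI E_2)|_{x=-\lambda}$ satisfies $\partial_\lambda^ja\in\Gamma^{m+1-2j}$ and Theorem \ref{thm1}(3).
\end{proposition}
\begin{proof}
\Step{I} We remove the terms that are not integrable in $\eta$. Apply \eqref{conj} with $G=G_0$, $B=Q$ and $\omega=\rho$. The $j$th term of the series lies in $S^{m-j(2-m)}$. Call the result $-x+B_1^\w$. Write $G_0=G_{01}+G_{02}$, where $G_{02}=(1-\chi(\eta/\Lambda))\theta_2\in S^{2m-1}$. By \eqref{comm} and \eqref{Q}, $B_1=b_1+b_2+b_3$ with
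\[
b_1=Q_0-G_{01}'\in S^m,\qquad b_2=\{G_{01},Q_0-\tfrac12G_{01}'\}-G_{02}'\in S^{2m-2},
\]
and $b_3\in S^{k_2-1}$.

Consider the set $\{X=0,\ \zeta=0,\ |\eta|\geq2\}$, and evaluate $q_1$ and its derivatives at $(\eta^2/2,0)$. On this set
\[
b_1=q_1-\theta_1',\qquad\nabla_\zeta b_1=\eta\nabla_yq_1-z',\qquad b_2=\theta_1'\partial_xq_1+z\cdot\nabla_yq_1-\theta_2'.
\]
These expressions vanish for $m>-1$, $m>0$ and $m>1/2$, respectively. We apply Lemma \ref{taylor} as follows.
\begin{itemize}
\item For $b_1$ take $j=0$ if $m<-1$, $j=1$ if $-1<m<0$, and $j=2$ if $m>0$.
\item For $b_2$ take $j=0$ if $m<1/2$, and $j=1$ if $m>1/2$.
\item For $b_3$ take $j=0$.
\end{itemize}
In every case $j-k>1$. Hence, for some $l>1$,
\begin{equation}\label{B1}
b_1\in C^{m,l},\qquad B_1-b_1\in C^{k_1-1,l}.
\end{equation}

\Step{II} Lemma \ref{iter} with $B=B_1$ and $\vP=\vP_1$ gives $E_1$ and $G_1=\vP_1E_1$. The new perturbation is $B_2=E_1-G_1'\in C^{m,\infty}$, and $\vI B_2=\vI E_1$. Lemma \ref{iter} with $B=B_2$ and $\vP=\vP_2$ gives $E_2$ and $G_2=\vP_2E_2$. Now $E_2-G_2'=0$, so the normal form is proved.

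\Step{III} Both $E_1-B_1$ and $E_2-B_2$ lie in $C^{2m-2,l}$. Together with \eqref{B1} this gives $a-\vI b_1\in\Gamma^{k_1}$. Since $\theta_1$ is odd and $z$ is even,
\[
\vI b_1=\lim_{\tau\to\infty}\Bigl(\int_{-\tau}^\tau Q_0\,\d\eta-2\theta_1(\tau)\Bigr).
\]
At $x=-\lambda$ this differs from $\Phi_1$ by a smooth function of compact support in $(y,\zeta)$. Hence $a-\Phi_1\in\Gamma^{k_1}$. We also obtain
\begin{equation}\label{Phi}
\partial_\lambda^j\Phi_1\in\Gamma^{m+1-2j}.
\end{equation}

\Step{IV} Let $m<0$. Put $B_0=Q$, $B_3=0$ and $\mathcal R=C^{k_3,l}$, where $k_3=\max\{3m-4,2m-8\}$ and $l>1$ is lowered if necessary. By \eqref{conj} and \eqref{comm},
\begin{equation}\label{second}
B_{j+1}=B_j-G_j'+\{G_j,B_j-\tfrac12G_j'\}\mod\mathcal R,\qquad j=0,1,2.
\end{equation}
The brackets lie in $C^{2m-2,l}$, and hence so does $B_j-\sum_{i\geq j}G_i'$. For each $j$ we have $\nabla_PG_j\in C^{m,0}$ and $\nabla_XG_j\in C^{m-1,0}$. For $j=0$ this uses $m<0$. Thus we may replace $B_j$ by $\sum_{i\geq j}G_i'$ inside the brackets. With $F=G_0+G_1+G_2$, the sum of the three identities \eqref{second} becomes
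\[
F'=Q+\tfrac12\{F,F'\}+\tfrac12\sum_{j<i}\{G_j,G_i\}'\mod\mathcal R.
\]

We integrate over $|\eta|\leq\tau$ and let $\tau\to\infty$. The gradients of $G_0$ and $G_1$ tend to $0$ as $\eta\to\pm\infty$. The gradient of $G_2$ is bounded in $\eta$ and tends to $0$ as $\eta\to-\infty$. So the last sum contributes nothing, and $\nabla F=\vP_2\nabla F'$. The integral of $F'$ is $2\theta_1(\tau)+a+o(1)$. Consequently
\[
a=\Phi_1+\frac12\iint_{t_1<t_2}\{F'(t_1),F'(t_2)\}\,\d t_1\d t_2\mod\Gamma^{k_2},
\]
where the bracket is formed from the gradients of $F'$ at $\eta=t_1$ and at $\eta=t_2$.

Now $F'-Q_0\in C^{k_1-1,l}$, $\nabla_PQ_0\in C^{m-1,l}$ and $\nabla_XQ_0\in C^{m-2,l}$. So replacing $F'$ by $Q_0$ produces an error in $\Gamma^{k_1+m-2}\subset\Gamma^{k_2}$. Removing the cutoff from $Q_0$ produces an error of compact support in $(y,\zeta)$. Without the cutoff the chain rule gives
\[
\{Q_0(t_1),Q_0(t_2)\}=(t_1-t_2)\,\nabla q_1(\gamma(t_1))\cdot\nabla q_1(\gamma(t_2)).
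\]
The second term in the formula for $a$ is therefore $\Phi_2$ modulo $\Gamma^{k_2}$.
\end{proof}

\section{Analysis of the scattering matrix}

Let $U=V^*\tilde UV$ and $A=V^*(\vI E_2)^\w V$. The symbol $\vI E_2$ does not depend on $\eta$, so $\vF_0$ decomposes $A$ into the operators $A(\lambda)=a(\lambda,\cdot)^\w$. These are essentially self-adjoint by Lemma \ref{flow}. The unitary operators $U$ and $U^*$ are bounded on each $\vH^r$, and
\[
U^*H_1U=H_0+K_0\quad\text{on }\vS,\qquad K_0\equiv0.
\]
For real $\psi\in C_{\rm c}^\infty(\R)$ we set $J=U\psi(H_0)$ and $T=HJ-JH_0$. Since $V\psi(H_0)V^*=\psi(-x)$ has its symbol in $S(1,g_1)$, the operators $J$ and $J^*$ are bounded on each $\vH^r$.

\begin{lemma}\label{T}
\begin{enumerate}
\item We have $T=K_1+q_2K_2$ with $K_1,K_2\equiv0$. Moreover $J^*T\equiv0$, and $T$ is of trace class.
\item The operator $(H-H_1)\psi(H)$ is compact.
\end{enumerate}
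\end{lemma}
\begin{proof}
Let $\Pi$ be the left Kohn--Nirenberg quantization of $\chi_4$, and let $Y=q_1-(q_1\chi_{16})^\w$, so that $H-H_1=Y+q_2$. Both $q_1$ and $Y$ map $\vH^r$ to $\vH^{r-m_+}$. The operator $q_1\Pi$ has left symbol $q_1\chi_4$. Since $\chi_{16}=1$ near $\supp\chi_4$, the composition formula gives $Y\Pi\equiv0$. Choose $\varphi\in C_{\rm c}^\infty(\R^d)$ equal to $1$ near $\supp q_2$. Then also $\varphi\Pi\equiv0$.

\Step{I} On $\supp(1-\chi_4)$ we have $h_0\geq P^2/4\geq c\rho^2$. So $H_1$ is elliptic of order $2$ there, and for each $j$ the parametrix construction gives $I-\Pi\equiv c_j^\w H_1^j$ with $c_j\in S^{-2j}$. The operator
\[
H_1^jJ=U(H_0+K_0)^j\psi(H_0)\equiv UH_0^j\psi(H_0)
\]
is bounded on each $\vH^r$. As $j$ is arbitrary, $(I-\Pi)J\equiv0$. Hence $YJ\equiv0$ and $K_2:=\varphi J\equiv0$. Now $T=UK_0\psi(H_0)+YJ+q_2K_2$ and $J^*q_2K_2=K_2^*q_2K_2$. Since $q_2N^{-1}$ is bounded, (1) follows.

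\Step{II} The operators $q_2\psi(H)$ and $Y\Pi$ are compact. We also have $I-\Pi\equiv c^\w H_0$ with $c\in S^{-2}$, and $H_0\psi(H)=(H-q_2-q_1)\psi(H)$ maps $\vH$ to $\vH^{-m_+}$. Thus $Y(I-\Pi)\psi(H)$ maps $\vH$ to $\vH^{2-2m_+}$. It is compact because $m_+<1$.
\end{proof}

\begin{lemma}\label{asym}
Let $A_-=0$ and $A_+=A$. Then
\[
\slim_{t\to\pm\infty}\e^{\i tH_0}\e^{\i\Theta(p)}U\e^{-\i tH_0}=\e^{-\i A_\pm}.
\]
\end{lemma}
\begin{proof}
We conjugate by $V$, which commutes with $\Theta(p)$. Then $\e^{-\i tH_0}$ becomes $\e^{\i tx}$, and $\e^{-\i tx}b^\w\e^{\i tx}$ has the symbol $b(X,\eta+t,\zeta)$. We treat the three factors of $\tilde U$ separately.

\Step{I} The translates of $G_1$ and $G_2$ are bounded in $C^{m+1,0}$. Locally uniformly, with all derivatives, those of $G_1$ tend to $0$. Those of $G_2$ tend to $0$ as $t\to-\infty$ and to $\vI E_2$ as $t\to+\infty$. Since $m+1<2$, the convergence holds in $S(\rho^2,g_\Lambda)$. So the operators converge on $\vS$, which is a core for the limits, and their exponentials converge strongly.

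\Step{II} It remains to show that $(\e^{-\i G_0^\w}-\e^{-\i\Theta(p)})\e^{\i tx}f\to0$ when $\hat f\in C_{\rm c}^\infty$. By Duhamel's formula the norm of this vector is at most
\[
\sup_{0\leq u\leq1}\|(G_0-\Theta)^\w f_{t,u}\|,\qquad f_{t,u}=\e^{-\i u\Theta(p)}\e^{\i tx}f.
\]
The symbol $G_0-\Theta$ is supported where $|\eta|\leq2\Lambda$, and all its derivatives are $O(\Lambda^2)$. So it lies in $S(\inp{X}^2\inp{\zeta}^4\inp{\eta}^{-2},g_1)$. The Fourier transform of $f_{t,u}$ is supported where $|\eta-t|+|\zeta|\leq C$. There the derivatives of $\Theta$ of order at least one are $O(\inp{t}^{m_+})$. Therefore
\[
\|(G_0-\Theta)^\w f_{t,u}\|\leq C\bigl\|\inp{X}^2\inp{p_y}^4\inp{p_x}^{-2}f_{t,u}\bigr\|\leq C\inp{t}^{2m_+-2}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (3) and the bounds on $a$ are in Proposition \ref{nf}. The spectral assertions are in Lemma \ref{lap}.

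\Step{I} Since $T$ is of trace class, Pearson's theorem \cite[Theorem XI.7]{RS} shows that
\[
\Omega^\pm=\slim_{t\to\pm\infty}\e^{\i tH}J\e^{-\i tH_0}
\]
exist, and that $\e^{\i tH_0}J^*\e^{-\i tH}$ converges strongly on $\vH_{\rm ac}(H)$. By Lemma \ref{asym}, $W^\pm$ exists on the range of $\e^{-\i A_\pm}\psi(H_0)$, and
\begin{equation}\label{Om}
\Omega^\pm=W^\pm\e^{-\i A_\pm}\psi(H_0).
\end{equation}
As $\psi$ varies these ranges fill a dense subspace. So $W^\pm$ exist, are isometric, and intertwine $H_0$ and $H$.

\Step{II} Let $u\in\vH_{\rm ac}(H)$ satisfy $u=\psi_1(H)u$ with $\psi_1\in C_{\rm c}^\infty(\R)$, and take $\psi=1$ on $\supp\psi_1$. The operator $H_2=UH_0U^*$ has $\vS$ as a core, and $H_2\equiv H_1$. By Lemma \ref{T}(2), $\psi_1(H)$ maps into the domain of $H_2$ and $(H_2-H)\psi_1(H)$ is compact. The resolvent identity shows that $((H_2-\xi)^{-1}-R(\xi))\psi_1(H)$ is compact for nonreal $\xi$. Approximating $\psi^2$ uniformly by linear combinations of resolvent functions, we see that
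\[
(JJ^*-I)\psi_1(H)=\bigl(\psi^2(H_2)-\psi^2(H)\bigr)\psi_1(H)
\]
is compact. Hence $(JJ^*-I)\e^{-\i tH}u\to0$, and $u=\Omega^\pm\lim_{t\to\pm\infty}\e^{\i tH_0}J^*\e^{-\i tH}u$. This proves completeness. The assertion on $p_y$ follows, since $p_y$ commutes with $H_0$ and $\Theta(p)$.

\Step{III} Let $f,g\in\vS$, and write $f_\lambda=\vF_0(\lambda)f$, $g_\lambda=\vF_0(\lambda)g$. Assume that $f_\lambda=0$ outside a compact interval disjoint from $\spp$, and take $\psi=1$ on this interval. By \eqref{Om},
\begin{align*}
\inp{g,(I-\e^{\i A}(W^+)^*W^-)f}&=\inp{\Omega^+g,(\Omega^+-\Omega^-)f}\\
&=\i\int_\R\inp{\Omega^+\e^{-\i tH_0}g,T\e^{-\i tH_0}f}\,\d t.
\end{align*}
By Lemma \ref{T}(1), $T\e^{-\i tH_0}f=\int\e^{-\i t\lambda}T\vF_0(\lambda)^*f_\lambda\,\d\lambda$ is the Fourier transform of an $\vH$-valued Schwartz function, and likewise for $g$. We insert
\[
\Omega^+=J+\lim_{\epsilon\downarrow0}\i\int_0^\infty\e^{-\epsilon u}\e^{\i uH}T\e^{-\i uH_0}\,\d u\quad\text{on }\vS
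\]
and apply Plancherel's formula in $t$. The result is
\[
\lim_{\epsilon\downarrow0}\,2\pi\i\int\bigl\langle g_\lambda,\vF_0(\lambda)\bigl(J^*T-T^*R(\lambda+\i\epsilon)T\bigr)\vF_0(\lambda)^*f_\lambda\bigr\rangle\,\d\lambda.
\]
We have $Lq_2K_2=0$ by the choice of $\vartheta$, and $L^jK_1\equiv0$ for all $j$. So $\inp{L}^rT$ maps $\vH^{-r'}$ boundedly to $\vH$ for all $r,r'$. By Lemma \ref{lap} the limit can be taken under the integral, and $T^*R(\lambda+\i0)T$ is a smooth family of regularizing operators. This proves \eqref{main} with
\[
K(\lambda)=-2\pi\i\,\vF_0(\lambda)\bigl(J^*T-T^*R(\lambda+\i0)T\bigr)\vF_0(\lambda)^*.
\]
The right-hand side of \eqref{main} is strongly continuous in $\lambda$. In particular $K(\lambda)$ does not depend on the choice of $\psi$.
\end{proof}

\section{The symbol of the scattering matrix and its kernel at the diagonal}

\subsection{The symbol}

\begin{proof}[Proof of Theorem \ref{thm2}]
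\Step{I} Let $k=m+1<2$ and $\nu=\max\{k,0\}$. For $c\in\Gamma^r$ and $0\leq u\leq1$,
\[
\e^{\i ua}\partial_y^\alpha\partial_\zeta^\beta(\e^{-\i ua}c)\in\Gamma^{r+(\nu-2)|\alpha|+(\nu-1)|\beta|}.
\]
So Lemma \ref{moyal} below applies to the composition symbol $a\#(\e^{-\i ua}c)$. The $j$th term of its expansion is $\e^{-\i ua}$ times an element of $\Gamma^{r+k-j(3-\nu)}$. The term with $j=0$ is $\e^{-\i ua}ac$. Since $\{a,a\}=0$, the term with $j=1$ is $(2\i)^{-1}\e^{-\i ua}\{a,c\}$. Observe that $k+2\nu-6=k_2$. Hence
\[
\mathcal M(u)c:=\e^{\i ua}\bigl(a\#(\e^{-\i ua}c)\bigr)-ac
\]
defines continuous maps $\Gamma^r\to\Gamma^{r-\epsilon}$, with $\epsilon=\min\{3-k,-k_2\}>0$, depending continuously on $u$. Moreover $\mathcal M(u)1\in\Gamma^{k_2}$.

Put $c_0=1$ and $c_{j+1}(u)=-\i\int_0^u\mathcal M(v)c_j(v)\,\d v$. Let $c(u)$ be an asymptotic sum of the $c_j(u)$, with $c(0)=1$. Then $c(u)-1\in\Gamma^{k_2}$, and $\i\partial_uc-\mathcal M(u)c$ is a Schwartz function. That is,
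\[
(\i\partial_u-A(\lambda))(\e^{-\i ua}c(u))^\w\equiv0.
\]
By Lemma \ref{flow} the group $\e^{-\i uA(\lambda)}$ acts continuously on $\vS$ and on $\vS'$. Duhamel's formula gives $\e^{-\i A(\lambda)}\equiv(\e^{-\i a}c(1))^\w$, and \eqref{main} gives $S(\lambda)\equiv\e^{-\i A(\lambda)}$. Multiplication by $\e^{\i a}$ preserves $\vS(\R^{2n})$, so the regularizing error can be absorbed in $c(1)$. This proves (1).

\Step{II} The substitution $t\to-t$ shows that $\Phi_1$ is even in $\zeta$. So $\nabla_\zeta\Phi_1=0$ at $\zeta=0$. Taylor's formula in $(\lambda,\zeta)$ and \eqref{Phi} then show that
\begin{equation}\label{loc}
\Phi_1-\Phi_0\ \text{ has local order }\ (m-1)/2.
\end{equation}
Since $a-\Phi_1\in\Gamma^{k_1}$ and $k_1<1$, it follows that $\partial_\zeta^\beta a$ is bounded, locally uniformly in $\zeta$, for $\beta\neq0$. For $\alpha\neq0$ we have
\[
|\partial_y^\alpha\partial_\zeta^\beta a|\leq C\inp{y}^{(m+1)/2-|\alpha|}\leq C\inp{y}^{-\varrho|\alpha|}.
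\]
The bounds in (2) follow from these and (1). Integration by parts in $y$ shows that the kernel is smooth off the diagonal.

\Step{III} By \eqref{loc}, $a-\Phi_0$ has local order $\frac12\max\{k_1,m-1\}=-1/2-\min\{\mu,2\mu\}$. This number is negative when $\mu>-1/4$, and it is at least $k_2/2$. So (3) follows from (1).
\end{proof}

\subsection{The kernel at the diagonal}
Let
\[
e_\alpha=2^{-\alpha}\pi^{-n/2}\,\Gamma\bigl(\tfrac{n-\alpha}2\bigr)\big/\Gamma\bigl(\tfrac\alpha2\bigr),\qquad0<\alpha<n,
\]
so that $(|y|^{-\alpha})^\w$ has the kernel $e_\alpha|\zeta-\zeta'|^{\alpha-n}$.

\begin{corollary}
Let $d\geq3$ and $q=q_0|X|^{-\mu}$ with $q_0\in\R$ and $\mu=1/2+\delta$, $0<\delta\leq1/2$. Put $\beta_0=2^{-1/2}q_0\,\Gamma(1/4)\Gamma(\delta/2)/\Gamma(\mu/2)$. For $\zeta\neq\zeta'$, locally uniformly in $\zeta$, $\zeta'$ and $\lambda$,
\[
S(\lambda)(\zeta,\zeta')=\sum_{1\leq j<1+1/\delta}\frac{(-\i\beta_0)^j}{j!}\,e_{j\delta}\,|\zeta-\zeta'|^{j\delta-n}+O\bigl(|\zeta-\zeta'|^{1+\delta-n}\bigr).
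\]
\end{corollary}
\begin{proof}
Take $q_1=q$ for $|X|\geq1$. A beta integral gives $\Phi_0=\beta_0|y|^{-\delta}$ for $|y|\geq1$. By Theorem \ref{thm2}(3), for large $y$ the symbol $s$ equals $\sum_{0\leq j<1+1/\delta}(-\i\beta_0)^j|y|^{-j\delta}/j!$ up to local order $-1-\delta$. As $1+\delta<n$, a dyadic decomposition in $y$ shows that the remainder has a kernel of size $O(|\zeta-\zeta'|^{1+\delta-n})$.
\end{proof}

For the Coulomb potential the term $j=1$ is that of \cite[Corollary 8.2]{IS}. The term $j=2$ identifies the leading part of the error $O(|\zeta-\zeta'|^{2-d})$ there, in every dimension $d\geq3$. For $d=3$ compare \cite{KK}.

\section{Optimality}

\begin{proof}[Proof of Proposition \ref{sharp}]
\Step{I} In (1) we have $\nabla q=-\mu\inp{X}^{-\mu-2}X$. For $\lambda\leq0$ and $\zeta=0$ we also have $\gamma(t_1)\cdot\gamma(t_2)\geq y^2$. So the integrand of $\Phi_2$ is nonnegative. Restricting it to $|t_1|,|t_2|\leq|y|^{1/2}$ gives $-\Phi_2\geq c|y|^{-1/2-2\mu}$ for large $y$. Since $\mu<2$, we have $k_1=2m-1>k_2$, and the lower bound is comparable to $\Lambda_0^{k_1}$. Now (1) follows from Theorems \ref{thm1}(3) and \ref{thm2}(1).

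\Step{II} For the potential in (2),
\[
|\partial_xq|\leq\tfrac14,\qquad\partial_{y_1}q\geq\tfrac12\inp{X}^{-1/2}.
\]
Take $L=p_x$. Then $\i[H,L]\geq3/4$, so by the virial theorem $H$ has no eigenvalues. By Lemma \ref{lap} its spectrum is purely absolutely continuous.

Let $u=\psi(H)v$ with $v\in\vS$ and $\psi\in C_{\rm c}^\infty(\R)$, and put $u_t=\e^{-\i tH}u$. Lemma \ref{lap} and Kato's theory of smooth operators \cite[Section XIII.7]{RS} give $\int\|\inp{p_x}^{-1}u_t\|^2\,\d t<\infty$. Let $\psi_1\in C_{\rm c}^\infty(\R)$ equal $1$ on $\supp\psi$. The identity $p^2=2(H+x-q)$ shows that $\inp{X}^{-1/2}p_x\psi_1(H)$ is bounded. As $[p_x,\psi_1(H)]$ is bounded, so is $\inp{X}^{-1/2}\psi_1(H)\inp{p_x}$. Hence
\begin{equation}\label{kato}
\int\|\inp{X}^{-1/2}u_t\|^2\,\d t<\infty.
\end{equation}
The force is bounded, so the Heisenberg equations give $\|Xu_t\|\leq C\inp{t}^2$.

\Step{III} Let $f\in C_{\rm c}^\infty(\R)$ be real and let $F$ be a primitive of $f^2$. The calculus for the metric $\inp{X}^{-2}\d X^2+\d P^2$ gives
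\[
-\i[H,F(p_{y_1})]=f(p_{y_1})(\partial_{y_1}q)f(p_{y_1})+\inp{X}^{-3/4}B\inp{X}^{-3/4}
\]
with $B$ bounded. Since $F$ is bounded, integration in time and \eqref{kato} yield
\[
\int_1^\infty\|\inp{X}^{-1/4}f(p_{y_1})u_t\|^2\,\d t<\infty.
\]
On the other hand, for $M,t\geq1$ the part of $f(p_{y_1})u_t$ in $\{\inp{X}>Mt^2\}$ has norm at most $C/M$. So
\[
\|\inp{X}^{-1/4}f(p_{y_1})u_t\|\geq(Mt^2)^{-1/4}\bigl(\|f(p_{y_1})u_t\|-C/M\bigr).
\]
As $\int_1^\infty\d t/t=\infty$ and $M$ is arbitrary, $\liminf_{t\to\infty}\|f(p_{y_1})u_t\|=0$. If a self-adjoint strong resolvent limit $p^+$ existed, then $f(p^+)u=0$ for all such $f$, and hence $u=0$. This is impossible, because the vectors $u$ span a dense subspace.
\end{proof}

\appendix
\section{Composition with an oscillating symbol}

For $\mu<-1/4$ the symbol $\e^{-\i a}$ need not belong to a class obeying the uncertainty principle. We therefore prove the composition formula directly. It is a special case of the calculus with two metrics, cf.\ \cite[Section 18.5]{Ho}. Write $w=(y,\zeta)$ and
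\[
\{a,c\}_j(w)=(\partial_{\zeta_1}\cdot\partial_{y_2}-\partial_{y_1}\cdot\partial_{\zeta_2})^j\,a(w_1)c(w_2)\big|_{w_1=w_2=w}.
\]

\begin{lemma}\label{moyal}
Let $a\in\Gamma^k$, and let $c$ satisfy $|\partial_y^\alpha\partial_\zeta^\beta c|\leq C_{\alpha\beta}\Lambda_0^{r+|\beta|}$ for all $\alpha,\beta$. Then $a^\w c^\w=(a\#c)^\w$ as maps $\vS\to\vS'$. There is $C_0=C_0(n,k,r)$ such that for all $M$ and $\alpha$,
\[
\Bigl|\partial_w^\alpha\Bigl(a\#c-\sum_{j<M}\frac{\{a,c\}_j}{(2\i)^jj!}\Bigr)\Bigr|\leq C\Lambda_0^{C_0+|\alpha|-M}.
\]
The constant $C$ is controlled by finitely many seminorms of $a$ and $c$.
\end{lemma}
\begin{proof}
By approximation it suffices to prove the bound for compactly supported symbols. By the Leibniz rule we may take $\alpha=0$. We have
\[
(a\#c)(w)=\pi^{-2n}\iint\e^{2\i(y_1\cdot\zeta_2-\zeta_1\cdot y_2)}a(w+w_1)c(w+w_2)\,\d w_1\d w_2.
\]
Fix $w$ and put $R=\Lambda_0(w)$. Let $\varphi_j=\chi(|y_j|/(\epsilon R^2))\chi(|\zeta_j|/(\epsilon R))$, with $\epsilon>0$ so small that $\Lambda_0(w+w_j)$ is comparable to $R$ on $\supp\varphi_j$. We insert $1=(1-\varphi_2)+\varphi_2(1-\varphi_1)+\varphi_2\varphi_1$.

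\Step{I} On $\supp(1-\varphi_2)$ we have $|w_2|\geq\epsilon R$. Each integration by parts in $w_1$ gains $|w_2|^{-1}$ at no cost. A fixed number of integrations by parts in $w_2$ makes the $w_1$-integral converge, and costs a fixed power of $|w_2|$. This contribution is $O(R^{-\infty})$.

\Step{II} On $\supp\varphi_2(1-\varphi_1)$ we have $R^{-2}y_1^2+\zeta_1^2\geq\epsilon^2R^2$. The operator
\[
(1+R^{-2}y_1^2+\zeta_1^2)^{-1}\bigl(1-\tfrac14R^{-2}\Delta_{\zeta_2}-\tfrac14\Delta_{y_2}\bigr)
\]
reproduces the exponential. The derivatives $R^{-1}\partial_{\zeta_2}$ and $\partial_{y_2}$ cost nothing when applied to $\varphi_2c$. Repeated integration by parts shows that this contribution is also $O(R^{-\infty})$.

\Step{III} The remaining amplitude $F=\varphi_1\varphi_2\,a(w+w_1)c(w+w_2)$ is supported in a set of volume $O(R^{6n})$. Its contribution equals $(\e^{\mathcal B/(2\i)}F)(0)$, where $\mathcal B=\partial_{\zeta_1}\cdot\partial_{y_2}-\partial_{y_1}\cdot\partial_{\zeta_2}$. Each application of $\mathcal B$ gains a factor $R^{-1}$, and any other derivative costs at most $R$. The Taylor remainder of order $M$ of the exponential is bounded by
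\[
C\|\widehat{\mathcal B^MF}\|_{L^1}\leq C\sum_{|\beta|\leq4n+1}\|\partial^\beta\mathcal B^MF\|_{L^1}\leq CR^{k+r+10n+1-M}.\qedhere
\]
\end{proof}

\end{document}
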